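# Maximal width of compressible Rayleigh–Taylor mixing layers: exact bounds and flows that attain them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far Rayleigh–Taylor mixing can extend between two isothermal layers of an ideal gas. Scagliarini et al. [Phys. Fluids **22**, 055101 (2010)] observed that the mixing stops, and proposed the adiabatic length $L_{ad}=c_p\Delta T/g$ as its maximal width. For a non-conducting gas we prove, at every Atwood number and viscosity, that net upward transport of entropy is confined for all time to a layer of width $L_*=2L_{ad}\,\mathrm{artanh}(At)/At$. This layer is deeper on the side of the spikes by the factor $(1+At)/(1-At)$. The bound is optimal: we construct weak solutions of the full Euler equations which start arbitrarily close to the equilibrium, conserve energy and every entropy locally, and stop at the width $L_*>2L_{ad}$. We also prove arrest, up to diffusive times, for a conducting gas at any Prandtl number. That result assumes a particular viscosity law and a temperature that stays in a fixed interval.

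## I. INTRODUCTION

Rayleigh–Taylor (RT) mixing between two homogeneous fluids continues until it reaches the walls. Stratification changes this picture. Scagliarini et al. [1] derived the Fourier–Navier–Stokes limit of a thermal lattice Boltzmann scheme and used it to simulate a cold isothermal gas on top of a hot one. They saw the mixing layer stop when its mean temperature gradient approached the adiabatic value $\beta_{ad}=g/c_p$. They concluded that its maximal width is
$$L_{ad}=c_p\Delta T/g .$$
Later work added simulations, a second-order closure and a description of the overshoot at the edges of the layer [2,3]. Confinement by stratification has also been studied in salt-water experiments, with models for the final height [4,5], and in single-mode compressible simulations [6].

The theory is less complete. Sorting the gas by entropy gives Lorenz's available potential energy [7,8], and conservation laws of this kind are a classical way to bound the saturation of an instability [9]. Fan and Zhou [10] recently applied such restacking to compressible RT flows and compared the available energy with simulations. The rigorous bounds of [11] concern unstratified Boussinesq flow and grow with time. The mixing solutions of [12–14] concern two homogeneous incompressible fluids. To our knowledge, it has not been established whether $L_{ad}$ bounds the compressible layer, or which width the equations actually allow.

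This paper has three aims. First, we replace the estimate of [1] by an explicit bound, uniform in time, viscosity and box size. This step uses the classical sorting argument. Second, we prove arrest in the presence of heat conduction, which destroys the entropy inequalities on which sorting relies. Third, we show that solutions of the compressible Euler equations attain the bound. Thus $L_{ad}$ is not the maximal width allowed by those equations.

The main technical ingredients are in the last two steps. For conduction we combine an energy–Casimir functional with the effective velocity of Bresch and Desjardins [15,16]. For optimality we use convex integration [17], treating the energy flux as an unknown as in [14,18]. We apply it to a gas with many entropy values at a common pressure, where any two states can be joined by a contact discontinuity.

Section II introduces the system and the sorted column. Section III proves the bound, Section IV treats conduction, and Section V presents the flows that attain the bound. Conclusions follow in Section VI. The two longer proofs are in the appendices.

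## II. RAYLEIGH–TAYLOR SYSTEMS AND THE SORTED COLUMN

We start from the continuum equations of [1], in dimension $D\ge2$:
$$
\begin{cases}
D_t\rho=-\rho\,\nabla\cdot u,\\
\rho D_tu=-\nabla p-\rho g e_z+\nabla\cdot S,\\
\rho c_vD_tT+p\,\nabla\cdot u=S:\nabla u+\nabla\cdot(k\nabla T).
\end{cases}\tag{1}
$$
Here $p=\rho T$, $c_p=c_v+1$, $c_v\ge D/2$, and
$$S=\mu\left(\nabla u+\nabla u^T-c_v^{-1}(\nabla\cdot u)\,I\right),$$
so that $S:\nabla u\ge0$. The box is horizontally periodic, with $-L_-<z<L_+$ and $L_z=L_-+L_+$. The walls are impermeable and insulated, and either no-slip or free-slip. Integrals are per unit horizontal area, and $\langle\cdot\rangle$ is the horizontal mean.

The RT equilibrium is at rest, with $T_0=T_u$ for $z>0$, $T_0=T_d>T_u$ for $z<0$, and
$$p_0=p_Ie^{-gz/T_0},\qquad \rho_0=p_0/T_0 .$$
We write $\Delta T=T_d-T_u$ and $At=\Delta T/(T_d+T_u)$. All flows below have $\rho,T>0$ and the same total mass $\mathcal M$ as this equilibrium. The entropy is $s=c_p\ln T-\ln(p/p_I)$, and we set
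$$K=\int\tfrac12\rho|u|^2,\qquad E=K+\int\rho(c_vT+gz),\qquad \mathcal S_Z=\int\rho Z(s).$$

We call a flow *admissible* if, for almost every $t$,
$$E(t)\le E(0),\qquad \mathcal S_Z(t)\ge\mathcal S_Z(0)\tag{2}$$
for every concave, nondecreasing, Lipschitz function $Z$. Classical solutions of (1) with $k=0$ are admissible for any $\mu\ge0$, since $D_ts\ge0$. So are weak Euler solutions obeying the generalized entropy inequalities of [19].

### A. Mass levels

A compressible column can rise and fall without mixing. We therefore label each horizontal plane by the weight above it:
$$P(z,t)=p_t+g\int_z^{L_+}\langle\rho\rangle\,dz',\qquad p_t=p_0(L_+).$$
This *level* ranges over the fixed interval $[p_t,p_b]$, where $p_b=p_0(-L_-)$. In equilibrium it equals the pressure. For any flow and any function $f$,
$$\int\rho f(P)=\frac1g\int_{p_t}^{p_b}f\,dP,\qquad \int P\,dz=\int\rho gz+\text{const}.\tag{3}$$
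We regard $T_0$ and $s_0$ as functions of $P$. With $\tilde s=\langle\rho s\rangle/\langle\rho\rangle$, define
$$Q(P,t)=\frac1g\int_P^{p_b}(s_0-\tilde s)\,dP'.\tag{4}$$
This is the entropy lost by the gas below level $P$: the amount carried upward through that level, minus the amount produced beneath it. The *convective layer* is the set where $Q>0$.

### B. The sorted column

Put
$$y=P/p_I,\qquad r=(T_d/T_u)^{c_p},\qquad B=T_u^{c_p}+T_d^{c_p}.$$
The entropies of the two layers overlap in the zone $1/r<y<r$, which we assume lies inside the box. In equilibrium this zone occupies $-\ell_s<z<\ell_b$, where
$$\ell_s=\frac{c_pT_d}{g}\ln\frac{T_d}{T_u},\qquad \ell_b=\frac{c_pT_u}{g}\ln\frac{T_d}{T_u}.$$
Its width is
$$L_*=\ell_s+\ell_b=2L_{ad}\,\frac{\mathrm{artanh}\,At}{At}.\tag{5}$$

Let $s_*(P)$ be the nonincreasing rearrangement of $s_0(P)$. It equals $s_0$ outside the zone. For $T_u^{c_p}<e^\sigma<T_d^{c_p}$, the set $\{s_0>\sigma\}$ consists of $y<T_u^{c_p}e^{-\sigma}$ and $1<y<T_d^{c_p}e^{-\sigma}$. Adding the two lengths gives, in the zone,
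$$e^{s_*}=\frac{B}{1+y},\qquad T_*^{c_p}=\frac{By}{1+y}.\tag{6}$$
Here $T_*$ is the temperature at entropy $s_*$ and pressure $P$. We also put $\rho_*=P/T_*$.

Let $Q_*$ be (4) with $\tilde s=s_*$. It vanishes outside the zone. Inside it is positive, and integration gives
$$Q_*=\frac{p_I}{g}\left[(1+y)\ln\frac{1+r}{1+y}+y\ln y-\max(1,y)\ln r\right].\tag{7}$$

In hydrostatic balance the sorted zone has lapse rate $\beta_{ad}/(1+y)$, which is half the adiabatic one at $y=1$. Its thickness is
$$L_r=\frac1g\int_{1/r}^rT_*\,\frac{dy}{y}=\frac{c_p}{g}\int_{T_u}^{T_d}\frac{B\,dT}{B-T^{c_p}}.$$
Integrating by parts and using $1+y=B/(B-T_*^{c_p})$, we find the enthalpy released by sorting:
$$\mathcal A=\frac{c_p}{g}\int(T_0-T_*)\,dP=\frac{c_pp_I}{g}\left(\int y\,dT_*-\Delta T\right)=p_I\,(L_r-2L_{ad}).\tag{8}$$
For small Atwood number, $\mathcal A\simeq\frac23c_p\,At^2\,p_IL_{ad}$.

## III. MAXIMAL WIDTH OF THE MIXING LAYER

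Let $\varphi(x)=x-1-\ln x$. Given a reference temperature $T_r(P)$, with $\rho_r=P/T_r$, we measure the distance of the flow from it by
$$\mathcal N_r=\int\rho\,T_r\left[c_v\,\varphi(T/T_r)+\varphi(\rho_r/\rho)\right]\ge0 .$$
The reference is evaluated at the current level $P(z,t)$. We write $\mathcal N_*$ when $T_r=T_*$.

**Theorem 1.** *Every admissible flow satisfies, for almost every $t>0$,*
$$Q(P,t)\le Q_*(P)+\varepsilon_1\quad\text{for all }P,\tag{9}$$
$$K(t)+\mathcal N_*(t)\le\mathcal A+\varepsilon_2 .\tag{10}$$
*The numbers $\varepsilon_1,\varepsilon_2$, defined below, depend only on the initial data. They tend to zero as $K(0)\to0$ and the initial $(\rho,T)$ tends to $(\rho_0,T_0)$ in $L^1$, with values in a fixed compact subset of $(0,\infty)^2$.*

### A. The entropy bound

Let $Z_\sigma(s)=\min(s-\sigma,0)$. Define $\varepsilon_1$ as the supremum over $\sigma$ of the amount by which $\mathcal S_{Z_\sigma}(0)$ falls short of its equilibrium value.

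Fix a level $P$ and take $\sigma=s_*(P)$. By (2), and because $s_0$ and $s_*$ are equimeasurable,
$$
\frac1g\int_P^{p_b}(\tilde s-\sigma)\,dP'\ \ge\ \mathcal S_{Z_\sigma}(t)\ \ge\ \frac1g\int_{p_t}^{p_b}Z_\sigma(s_*)\,dP'-\varepsilon_1 .
$$
Since $s_*$ is nonincreasing, the last integral equals $\int_P^{p_b}(s_*-\sigma)\,dP'$. This proves (9).

### B. The energy bound

We argue in the generality needed for Section IV. Let $\Theta(s)$ be Lipschitz and nonincreasing, equal to $T_d$ for low $s$ and to $T_u$ for high $s$. Let $C'=\Theta$, so that $C$ is concave and increasing.

For each $P$, the equation $e^{s/c_p}(P/p_I)^{1/c_p}=\Theta(s)$ has a unique root $s_r(P)$. Set $T_r=\Theta(s_r)$. Since $s-s_r=c_v\ln(T/T_r)+\ln(\rho_r/\rho)$,
$$
\begin{aligned}
c_vT+\frac P\rho-C(s)-c_pT_r+C(s_r)={}&T_r\left[c_v\varphi(T/T_r)+\varphi(\rho_r/\rho)\right]\\
&+\left[C(s_r)+T_r(s-s_r)-C(s)\right].
\end{aligned}\tag{11}
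$$
The last bracket is nonnegative by concavity.

Let $\mathcal F$ be $K$ plus the integral of $\rho$ times (11). By (3),
$$\mathcal F=E-\mathcal S_C+\text{const},\qquad \mathcal F\ge K+\mathcal N_r .\tag{12}$$
At the equilibrium, $\mathcal F$ equals
$$\mathcal A_r=\frac1g\int\left[c_p(T_0-T_r)-C(s_0)+C(s_r)\right]dP .\tag{13}$$
The integrand is nonnegative and vanishes outside a bounded range of $\ln P$. Hence $\mathcal A_r$ is bounded independently of the box.

Now choose
$$\Theta_*(s)=(B-e^s)^{1/c_p}\quad\text{for }T_u^{c_p}\le e^s\le T_d^{c_p},\tag{14}$$
extended by constants. By (6), $s_r=s_*$. The two terms containing $C$ in (13) cancel by equimeasurability, so $\mathcal A_r=\mathcal A$. Finally, (2) gives $\mathcal F(t)\le\mathcal F(0)$. This proves (10), with $\varepsilon_2=(\mathcal F(0)-\mathcal A)_+$. ∎

### C. Spikes, bubbles and overshoot

By (9), $Q$ can exceed $\varepsilon_1$ only in the zone of Section II B. Measured in initial heights, the convective layer reaches at most $\ell_s$ downward and $\ell_b$ upward, with
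$$\frac{\ell_s}{\ell_b}=\frac{1+At}{1-At}.$$
At the two Atwood numbers of [1], $0.05$ and $0.4$, this ratio is $1.11$ and $2.33$. The corresponding values of $L_*/L_{ad}$ are $2.002$ and $2.118$.

The actual thickness $\ell(t)$ of the zone is also controlled. On the zone, the measure $(\rho/\rho_*)\,dx$ has total mass $L_r$, and $\rho_*/\rho$ has mean $\ell/L_r$. Since $P\ge p_I/r$ there, Jensen's inequality and (10) give
$$\varphi(\ell/L_r)\le\frac{r(\mathcal A+\varepsilon_2)}{p_IL_r}.$$
As the perturbation vanishes, this yields $\ell=2L_{ad}(1+O(At))$, uniformly in time.

Waves and overshoot may disturb the gas outside the zone, but only a bounded amount of it. For $0<\delta<1$, we have $\varphi(x)\ge\varphi(1+\delta)$ whenever $|x-1|\ge\delta$. The mass outside the zone with $|T/T_0-1|\ge\delta$ is therefore at most
$$\frac{\mathcal A+\varepsilon_2}{c_vT_u\,\varphi(1+\delta)}.\tag{15}$$
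By convexity, (15) also bounds the mass of the outside levels whose mass-averaged temperature deviates by that much. A mixing layer defined by a temperature threshold thus has bounded mass, however tall the box and however long one waits.

## IV. EFFECTS OF HEAT CONDUCTION

Conduction eventually spreads the temperature jump over the whole box. Arrest can then hold only up to a diffusive time.

### A. The Boussinesq limit

In the weakly stratified model of [3],
$$D_tT+\beta_{ad}u_z=\kappa_T\nabla^2T,\qquad \nabla\cdot u=0 .$$
Take $T=T_0$ initially, with any initial velocity. The variable $\theta=T+\beta_{ad}z$ is advected and diffused, and $\partial_z\theta=\beta_{ad}$ at the walls. For concave $Z$ with $0\le Z'\le1$, integration by parts gives
$$\frac{d}{dt}\int Z(\theta)\ge-\kappa_T\beta_{ad}.$$
The sorted temperature is $(T_u+T_d-\beta_{ad}z)/2$ on $|z|<L_{ad}$. The argument of Section III A then yields
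$$\int_{-L_-}^z(T_0-\langle T\rangle)\,dz'\le\frac{\beta_{ad}}4(L_{ad}-|z|)_+^2+\kappa_T\beta_{ad}t .$$

The integral mixing length of [1] is $H=\int\chi\big((T-T_u)/\Delta T\big)$, and $2H$ is the width of a linear profile. We extend the tent map to all real arguments by $\chi(\xi)=\min(2\xi,2-2\xi)$. Use $\chi\le2\xi$ above the interface, $\chi\le2-2\xi$ below it, and the conservation of $\int T$. The preceding inequality at $z=0$ gives
$$2H(t)\le2L_{ad}+\frac{8\kappa_Tt}{L_{ad}}\tag{16}$$
at every Prandtl number.

### B. The compressible gas

Put $X=\nabla\ln T$. Classical solutions of (1) satisfy
$$\frac{d\mathcal S_Z}{dt}=\int\left[Z'\Big(\frac{S:\nabla u}{T}+k|X|^2\Big)-kZ''\,X\cdot\nabla s\right].\tag{17}$$
The last term has no sign, so (2) may fail. However,
$$X\cdot\nabla s=c_p|X|^2-X\cdot\nabla\ln p\ge-\frac{|\nabla\ln p|^2}{4c_p}.$$
Round the corner of $Z_\sigma$ by a parabola over an interval of length $h$. This lowers $Z_\sigma$ by at most $h/8$ and gives $|Z''|\le1/h$. Repeating Section III A and optimizing in $h$, we obtain, for arbitrary transport coefficients,
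$$Q\le Q_*+\varepsilon_1+\left(\frac{\mathcal M}{8c_p}\int_0^t\!\!\int k|\nabla\ln p|^2\right)^{1/2}.\tag{18}$$

This estimate needs information on pressure gradients. No such information is needed for the transport law
$$\mu=\mu_0\rho^b,\qquad b=1-\frac1{2c_v},\qquad k=\frac{c_p\mu}{Pr}.\tag{19}$$
For $Pr=1$, this is the continuum model of [1] with a suitable local relaxation time.

**Theorem 2.** *Assume (19) and free-slip walls. Fix any $At\in(0,1)$, any $Pr>0$, and any $0<T_-\le T_u<T_d\le T_+$. There are a number $a\in(0,1)$ and a function $\Theta$ as in Section III B, both independent of $\mu_0$ and of the box, with the following property. Every smooth solution of (1) with $T_-\le T\le T_+$ up to time $t$ satisfies*
$$(1-a)K(t)+\mathcal N_r(t)\le\mathcal A_r+\varepsilon_3+\frac{ab\,g^2}{T_-}\,\mu_0\,\mathcal M^bL_z^{1-b}\,t .\tag{20}$$
*Here $\varepsilon_3$ depends only on the initial state. For fixed smooth data it tends to $(\mathcal F(0)-\mathcal A_r)_+$ as $\mu_0\to0$.*

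The proof is in Appendix A. Since $T_r=T_0$ outside a fixed range of $\ln P$, a bound of the form (15) follows for times of order $1/\mu_0$. It assumes nothing about gradients and requires no upper or lower bound on the density.

In general $\mathcal A_r$ need not equal $\mathcal A$. For the low-Atwood parameters of [1] ($c_v=1$, $Pr=1$, $T_u=0.95$, $T_d=1.05$), one can take $T_r=T_*$ and $\mathcal A_r=\mathcal A$ as long as $1/2\le T\le2$.

## V. FLOWS THAT ATTAIN THE MAXIMAL WIDTH

A bound drawn from conservation laws could be far from anything the equations of motion permit. The next result shows that (9) is attained at all levels at once.

**Theorem 3.** *Let $D\ge2$, $At\in(0,1)$ and $\varepsilon>0$. There is a global weak solution of the Euler equations with gravity and impermeable walls, with $u$, $\rho^{\pm1}$ and $T^{\pm1}$ bounded, which has the following properties.*

*(i) It conserves energy locally, and $\partial_t(\rho Z(s))+\nabla\cdot(\rho Z(s)u)=0$ for every function $Z$.*

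*(ii) Initially its mass is $\mathcal M$, $|u|\le\varepsilon$ everywhere, and $|\rho-\rho_0|+|T-T_0|\le\varepsilon$ outside the strip $|z|\le\varepsilon$. In the strip, $\rho$ and $T$ lie in a compact subset of $(0,\infty)$ independent of $\varepsilon$.*

*(iii) There is $t_1$ such that, for almost every $t\ge t_1$,*
$$\int\rho\,|s-s_*(P)|\le\varepsilon,\qquad \sup_P|Q(P,t)-Q_*(P)|\le\varepsilon,$$
$$K(t)\ge\mathcal A-q_*(L_r-L_*)-\varepsilon .$$
*The constant $q_*\ge0$ is the rise in lid pressure caused by sorting. It tends to zero as $L_+\to\infty$.*

These solutions are admissible, and their $\varepsilon_1,\varepsilon_2$ tend to zero with $\varepsilon$. Hence neither $Q_*$ nor $L_*$ can be reduced in Theorem 1. Nor can $\mathcal A$ be replaced by a smaller constant valid in all boxes. For a high lid, the final temperature profile approaches (6), which spans the jump $\Delta T$ over the distance $L_r>2L_{ad}$.

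The adiabatic estimate assumes that motion stops once the mean entropy is uniform across the layer. But uniform mean entropy can hide parcels of different entropies. If they have not mixed, they can go on sorting and releasing energy. In our construction they pass one another slowly, and the released energy is stored in horizontal motion, which does not affect the vertical balance. The details are in Appendix B.

## VI. CONCLUSIONS AND PERSPECTIVES

We have proved the arrest observed in [1] for a non-conducting ideal gas at every Atwood number. Among admissible flows, the optimal width of the convective layer is $2L_{ad}\,\mathrm{artanh}(At)/At$, with an explicit asymmetry between spikes and bubbles. With conduction, the bound $2L_{ad}$ survives in the Boussinesq limit up to a diffusive correction. For the compressible gas, arrest holds under the hypotheses of Theorem 2.

Two questions remain open. Theorem 2 is an estimate for smooth solutions, and removing its temperature restriction or its special viscosity law would need a new idea. Also, we have not shown that the flows of Theorem 3 are limits of viscous, conducting flows. They do not contradict the widths near $L_{ad}$ measured in [1–3]. They show that such widths cannot be deduced from the inviscid equations and the second law alone.

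## APPENDIX A

Here we prove Theorem 2. Put $W=\nabla\ln\rho$, so that $\nabla s=c_vX-W$ and $\nabla\ln p=X+W$. Define
$$v=\frac{2\nabla\mu}{\rho}=\frac{2b\mu}{\rho}\,W,$$
which is a gradient.

By (19), $2(\rho\mu'-\mu)=-\mu/c_v$. Write the continuity equation as an equation for $\mu(\rho)$ and take twice its gradient, as in [15]:
$$\rho D_tv_i+\partial_j(2\mu\,\partial_iu_j)-\partial_i(c_v^{-1}\mu\,\nabla\cdot u)=0 .$$
Adding the momentum equation gives
$$\rho D_t(u+v)+\nabla p+\rho ge_z=\nabla\cdot(\mu\Omega),\qquad \Omega_{ij}=\partial_ju_i-\partial_iu_j .$$
On flat free-slip walls $\Omega e_z=0$. Also $\Omega:\nabla v=0$, since $v$ is a gradient. Multiply by $u+v$, integrate, and subtract the balance of $K$:
$$
\frac{d}{dt}\int\frac\rho2\left(|u+v|^2-|u|^2\right)=\int\left[S:\nabla u-\frac\mu2|\Omega|^2-2b\mu\,W\cdot\big(T(X+W)+ge_z\big)\right].\tag{A1}
$$

Now set
$$\mathcal F_a=\mathcal F+\frac a2\int\rho\left(|u+v|^2-|u|^2\right)\ \ge\ (1-a)K+\mathcal N_r,$$
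and define the pointwise quantities
$$\alpha=\frac{2ab\,Pr\,T}{\Theta(s)},\qquad \zeta=-\frac{c_p\Theta'(s)}{\Theta(s)}\ge0 .$$
Energy is conserved. Combining (12), (17) with $Z=C$, and (A1), we get
$$
\begin{aligned}
\frac{d\mathcal F_a}{dt}\le{}&-\int\Big(\frac\Theta T-a\Big)S:\nabla u-2abg\int\mu W_z\\
&-\int\frac{\mu\Theta}{Pr}\Big[\alpha|W|^2+(\alpha-\zeta)\,X\cdot W+(c_p+c_v\zeta)|X|^2\Big].
\end{aligned}
$$
Suppose that
$$aT\le\Theta,\qquad(\alpha-\zeta)^2\le2\alpha(c_p+c_v\zeta).\tag{A2}$$
Then the first term is nonpositive and the square bracket is at least $\alpha|W|^2/2$. Therefore
$$\frac{d\mathcal F_a}{dt}\le-ab\int\mu\left(T|W|^2+2gW_z\right)\le ab\,g^2\int\frac\mu T\le\frac{ab\,g^2}{T_-}\,\mu_0\mathcal M^bL_z^{1-b}.$$
The last step is Hölder's inequality. This gives (20), with $\varepsilon_3=(\mathcal F_a(0)-\mathcal A_r)_+$.

It remains to arrange (A2). Take
$$a=\frac{T_u}{2T_+}\min\Big(1,\frac1{b\,Pr}\Big),\qquad \alpha_-=\frac{2ab\,Pr\,T_-}{T_d}.$$
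Let $\Theta(s)$ be $T_de^{-\alpha_-s/c_p}$, truncated to the range $[T_u,T_d]$. Then $aT\le\Theta$ and $0\le\zeta\le\alpha_-\le\alpha\le1$, which implies (A2). ∎

For the special parameters quoted after Theorem 2, take $\Theta=\Theta_*$ and $a=0.475$. Then $aT\le\Theta$, $0.22<\alpha\le1$ and $\zeta\le r<1.23$. If $\zeta\le\alpha$, (A2) holds as before. If $\zeta>\alpha$, the expression $(\zeta-\alpha)^2-2\alpha(2+\zeta)$ is decreasing in $\alpha$ and convex in $\zeta$. At $\alpha=0.22$ it is negative for both $\zeta=0.22$ and $\zeta=1.23$, so (A2) holds again.

## APPENDIX B

Here we prove Theorem 3. We first build a smooth averaged flow that sorts the column, and then turn it into an exact solution.

### Hydrostatic columns

Put $\Pi(p)=(p/p_I)^{1/c_p}$ and $\theta=e^{s/c_p}$. Then $T=\theta\,\Pi(p)$ and $\rho\theta=\omega$, where $\omega=p/\Pi(p)$.

Consider a column with pressure $p=P+q$, whose mass-averaged $\theta$ at level $P$ is $\vartheta(P)$. Its height is
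$$\mathcal L(q,\vartheta)=\frac{c_p}g\int\vartheta\,\Pi'(P+q)\,dP .$$
The function
$$\mathcal H(q,\vartheta)=\frac{c_p}g\int\vartheta\,\Pi(P+q)\,dP-qL_z$$
is strictly concave in $q$, with derivative $\mathcal L-L_z$. So the column fills the box exactly when $q$ maximizes $\mathcal H$. The maximum $\mathcal E[\vartheta]$ then equals $\int(c_vp+P)\,dz$. By (3), this is the energy of the column up to a fixed constant.

Let $\vartheta_0=e^{s_0/c_p}$ and $\vartheta_*=e^{s_*/c_p}$. Since $\Pi$ increases and $\Pi'$ decreases, the rearrangement inequality [20] gives, for all $q>-p_t$,
$$\mathcal H(q,\vartheta_*)\le\mathcal H(q,\vartheta_0),\qquad \mathcal L(q,\vartheta_*)\ge\mathcal L(q,\vartheta_0).$$
Moreover $\mathcal L(0,\vartheta_0)=L_z$, and $\mathcal L$ decreases to zero as $q\to\infty$. Each profile $\vartheta_\lambda=(1-\lambda)\vartheta_0+\lambda\vartheta_*$, $0\le\lambda\le1$, therefore fills the box for a unique $q\ge0$, and
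$$\mathcal E[\vartheta_\lambda]\le\mathcal E[\vartheta_0].\tag{B1}$$
Positive profiles close to this segment in $L^1$ also fill the box, and their $q$ and $\mathcal E$ depend continuously on the profile.

Let $q_*$ be the value of $q$ for $\vartheta_*$. We have $\mathcal L(0,\vartheta_*)-L_z=L_r-L_*$, so concavity and (8) give
$$\mathcal E[\vartheta_0]-\mathcal E[\vartheta_*]\ge\mathcal A-q_*(L_r-L_*).\tag{B2}$$
Also $L_z\le(c_p/g)\,\Pi'(q_*)\int\vartheta_0\,dP$. This integral stays bounded as $L_+\to\infty$, because $c_p>1$. Hence $q_*\to0$.

### A slow path of mixtures

We use three small parameters, chosen in the order $\kappa,\delta,\eta$.

Divide the range of $s_0$ into finitely many intervals $I_j$ of length at most $\delta$. Pick $s_j\in I_j$ and put $\theta_j=e^{s_j/c_p}$. We call gas of entropy $s_j$ *species* $j$. Let $Y_j^0(P)$ and $Y_j^*(P)$ be the indicators of $\{s_0\in I_j\}$ and $\{s_*\in I_j\}$. They have equal integrals.

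Let $k_d$ be a smooth even mollifier, positive exactly on $(-d,d)$. Let $\mathcal J_d$ denote convolution with $k_d$ after even reflection at both ends of $[p_t,p_b]$. This operation preserves constants and integrals. With $\tau=\eta t$, define the mass fractions
$$Y_j(P,\tau)=(1-\delta)\,\mathcal J_\delta\big[(1-\lambda)Y_j^0+\lambda Y_j^*\big]+\delta\,\mathcal J_dY_j^0 .$$
Here $d(\tau)$ and $\lambda(\tau)$ are smooth and nondecreasing, with:

- $d=\delta$ for $\tau\le1$, and $d$ equal to a constant larger than $p_b-p_t$ for $\tau\ge2$;
- $\lambda=0$ for $\tau\le2$, and $\lambda=1$ for $\tau\ge3$.

The $Y_j$ are smooth and nonnegative, sum to one, and have constant integrals.

The fluxes $\Gamma_j=\int_P^{p_b}\partial_\tau Y_j\,dP'$ satisfy $|\Gamma_j|\le\text{const}\cdot Y_j$. For $\tau\ge2$ this holds because all $Y_j$ are bounded away from zero. For $\tau\le2$, use $\partial_dk_d=-\partial_P(Pk_d/d)$. The kernel $Pk_d/d$ is odd, so its convolution vanishes at $p_b$, and it is bounded in modulus by $k_d$. Hence $|\Gamma_j|\le d'(\tau)\,Y_j$.

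As $\delta\to0$, the profile $\vartheta=\sum_j\theta_jY_j$ approaches $\vartheta_\lambda$ in $L^1$, uniformly in $\tau$. Fix $\delta$ so small that $\vartheta$ fills the box and
$$|\mathcal E[\vartheta]-\mathcal E[\vartheta_\lambda]|\le\kappa/4 .$$
This determines a smooth pressure $p(z,t)$, level heights $z(P,t)$, density $\rho=\omega/\vartheta$, and partial densities $\rho_j=Y_j\rho$. They satisfy $\partial_zp=-g\rho$. **This pressure is kept fixed from now on.**

### The averaged flow

Consider the following linear system for $V=(\rho_j,m_j,M,F)$, with $M$ symmetric:
$$
\begin{cases}
\sum_j\theta_j\rho_j=\omega,\qquad \partial_t\rho_j+\nabla\cdot m_j=0,\\
\partial_tm+\nabla\cdot M+\nabla p=-g\rho\,e_z,\\
\partial_t\big(\tfrac12\mathrm{tr}M+c_vp\big)+\nabla\cdot(F+c_p\Pi\,n)=-g\,m_z .
\end{cases}\tag{B3}
$$
Here $\rho=\sum\rho_j$, $m=\sum m_j$ and $n=\sum\theta_jm_j$.

For a set of species $J$ and a radius $R$, let $\mathcal K_J$ be the compact set of points
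$$\theta_j^{-1}\big(e_j,\ e_j\otimes u,\ u\otimes u,\ \tfrac12|u|^2u\big),\qquad j\in J,\quad|u|\le R,$$
where $e_j$ is the $j$th coordinate vector in species space.

Suppose $V$ solves (B3) and $V/\omega$ lies in one of these sets at almost every point. Then each point holds a single species, with density $\omega/\theta_j$, velocity $u$ and pressure $p$. In that case (B3) is the full Euler system. Multiplying the species equations by $Z(s_j)$ and summing gives property (i).

We first construct a smooth solution $\bar V$ of (B3), depending only on $z$ and $t$. Take the $\rho_j$ above and
$$m_j=\big(\rho_j\,\partial_tz-\eta\,\Gamma_j/g\big)e_z,$$
where $\partial_tz$ is taken at fixed $P$. Differentiating the mass of species $j$ below level $P$ shows that the species equations hold. The $m_j$ vanish at the walls, and $|m_j|=O(\eta)\rho_j$.

Take $M$ diagonal, with
$$M_{zz}=\frac{\kappa}{2L_z}-\int_{-L_-}^z\partial_tm_z\,dz' .$$
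Its horizontal entries are all equal to a function $M_h(t)$, fixed by
$$\frac12\int\mathrm{tr}M\,dz=\mathcal E[\vartheta_0]+\kappa-\mathcal E[\vartheta].\tag{B4}$$
The momentum equation holds. By (B1), the right side of (B4) is at least $3\kappa/4$, while $M_{zz}$ contributes $\kappa/4+O(\eta^2)$. So $M$ is uniformly positive definite for small $\eta$.

Finally take $F$ vertical, and integrate the last equation of (B3) upward from $F=0$ at the bottom. Since (B4) makes the total energy constant, $F$ also vanishes at the top. Moreover $F=O(\eta)$.

Let $U_J$ be the interior of the convex hull of $\mathcal K_J$, relative to the affine space
$$\sum_j\theta_j\rho_j=1,\qquad \rho_j=0,\ m_j=0\ \text{ for }j\notin J .$$
This space is the affine hull of $\mathcal K_J$, because the components of $1$, $u$, $u\otimes u$ (upper triangle) and $|u|^2u$ are linearly independent functions. We claim that
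$$\bar V/\omega\in U_J,\qquad J=\{j:Y_j>0\}.\tag{B5}$$

To see this, recall that the relative interior of the convex hull of a compact set consists of the barycenters of probability measures with full support on it. Let $\mathcal C_R$ be the convex hull of the triples $(u,u\otimes u,|u|^2u/2)$ with $|u|\le R$. If $A$ is positive definite and $\mathrm{tr}A<R^2$, then $(0,A,0)$ is interior to $\mathcal C_R$. Indeed, mix a small multiple of the uniform measure with symmetric atoms on the principal axes of the remaining second moment.

Choose $R^2$ larger than twice the supremum of $\mathrm{tr}M/\rho$ at $\eta=0$. By compactness, for small $\eta$ each triple $(m_j/\rho_j,M/\rho,F/\rho)$, $j\in J$, is interior to $\mathcal C_R$. Represent these triples by measures of full support, and combine them with weights $\theta_j\rho_j/\omega$. The resulting barycenter is $\bar V/\omega$, which proves (B5).

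For $\tau<1$ we have $m_j=F=0$ and $\mathrm{tr}M=O(\kappa)$. On that interval we may use a smaller radius $R=O(\sqrt\kappa)$.

### Localized waves

Take two points of $\mathcal K_J$, with velocities $u_1,u_2$. Since $D\ge2$, there is a unit vector $\xi$ with $\xi\cdot u_1=\xi\cdot u_2=:c$. Let $\hat V=(\hat\rho_j,\hat m_j,\hat M,\hat F)$ be any multiple of the difference of the two points. Then $\sum\theta_j\hat\rho_j=0$, and the operators
$$\Lambda_j=\hat\rho_j\partial_t+\hat m_j\cdot\nabla,\qquad \Lambda_m=\hat m\,\partial_t+\hat M\nabla,\qquad \Lambda_e=\tfrac12\mathrm{tr}\hat M\,\partial_t+\hat F\cdot\nabla$$
all annihilate the phase $\xi\cdot x-ct$. Put $\Lambda=\sum_j\Lambda_j$.

Let $\Delta$ denote the spatial Laplacian. For a vector field $h$, put
$$\mathcal Rh=\nabla h+\nabla h^T-(\nabla\cdot h)I,\qquad\text{so that}\qquad\nabla\cdot\mathcal Rh=\Delta h .$$
Given a smooth cutoff $0\le G\le1$ supported in a small space-time ball, define
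$$
\begin{aligned}
\psi&=-N^{-6}\,G\cos N(\xi\cdot x-ct),\\
h&=\Delta\Lambda_m\psi-\nabla\partial_t\Lambda\psi+g\hat\rho\,e_z\,\Delta\psi,\\
f&=\Delta^2\Lambda_e\psi-\tfrac12\partial_t\,\mathrm{tr}\,\mathcal Rh+g\,\Delta(\hat m_z\Delta\psi-\partial_z\Lambda\psi),\\
A_{il}&=\Delta^2(\hat n_i\partial_l\psi-\hat n_l\partial_i\psi).
\end{aligned}
$$
The wave $V'$ is
$$
\begin{aligned}
\rho_j'&=\hat\rho_j\Delta^3\psi,& m_j'&=\hat m_j\Delta^3\psi-\nabla\Delta^2\Lambda_j\psi,\\
M'&=\hat M\Delta^3\psi-\Delta\mathcal Rh,\qquad& F_l'&=\hat F_l\Delta^3\psi-\partial_lf-c_pA_{il}\,\partial_i\Pi .
\end{aligned}
$$
It solves the homogeneous version of (B3) exactly:

- The constraint and the species equations are immediate.
- In the momentum equation, the terms other than $-\Delta\mathcal Rh$ contribute $\Delta^2h$, which that term cancels.
- In the energy equation, $n_i'=\partial_lA_{il}$ with $A$ antisymmetric. Thus $\nabla\cdot(\Pi n')=\partial_l(A_{il}\partial_i\Pi)$, which the last term of $F'$ cancels. The remaining terms contribute $\Delta f$, which $-\nabla f$ cancels.

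The $\Lambda$ operators act only on the cutoff, while every other derivative costs at most a factor $N$. Hence $h=O(N^{-4})$, $f=O(N^{-2})$, $A=O(N^{-1})$, and
$$V'=\hat V\,G\cos N(\xi\cdot x-ct)+O(1/N).\tag{B6}$$

### From the averaged flow to exact solutions

We follow the Baire category argument of [17]. Let $\mathcal O$ be a bounded open space-time set on which $J$ and $R$ are constant. Let $\mathcal X_0$ consist of the solutions $V$ of (B3) with $V-\bar V\in C_c^\infty(\mathcal O)$ and $V/\omega\in U_J$ on $\mathcal O$. It is nonempty by (B5). Its weak $L^2$ closure $\mathcal X$ is a compact metrizable space.

Write a point $w\in U_J$ as a convex combination $\sum_{i=1}^\nu\lambda_iw_i$ of points of $\mathcal K_J$. By Carathéodory's theorem $\nu$ is bounded, and we may take $\lambda_1$ largest. For some $i$,
$$\lambda_i|w_i-w_1|\ge\mathrm{dist}(w,\mathcal K_J)/\nu .$$
The points $w\pm\lambda_i(w_i-w_1)$ belong to the convex hull. So the segment joining $w\pm\frac12\lambda_i(w_i-w_1)$ lies in $U_J$.

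Now let $V\in\mathcal X_0$. At each point of $\mathcal O$, apply this to $w=V/\omega$ and take $\hat V=\frac12\omega\lambda_i(w_i-w_1)$. On a small enough ball about that point, (B6) shows that $V+V'\in\mathcal X_0$ for large $N$.

By Vitali's covering theorem, finitely many disjoint such balls carry at least half of $\int_{\mathcal O}\mathrm{dist}^2(V/\omega,\mathcal K_J)$. Take $G=1$ on their concentric half-balls and add the waves. We obtain $V_N\in\mathcal X_0$ with $V_N\rightharpoonup V$ and
$$\liminf_{N\to\infty}\|V_N\|_2^2\ge\|V\|_2^2+c_0\int_{\mathcal O}\mathrm{dist}^2(V/\omega,\mathcal K_J),\tag{B7}$$
where $c_0>0$ does not depend on $V$.

The function $\|V\|_2^2$ is lower semicontinuous on $\mathcal X$, so its points of continuity are dense. At such a point $V$, every weakly approximating sequence from $\mathcal X_0$ converges strongly. A diagonal argument with (B7) then shows that $V/\omega\in\mathcal K_J$ almost everywhere.

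Divide time into slabs of length $1/\eta$. In each slab, the boundaries of the sets $\{Y_j>0\}$ lie on finitely many smooth graphs. Up to a null set, the slab is therefore a finite union of open sets with constant $J$. Apply the preceding argument on each of them.

Each correction is a weak limit of compactly supported solutions of the homogeneous system. It can thus be extended by zero, without affecting the wall conditions or the total energy. The sum of $\bar V$ and these corrections is a global weak Euler solution satisfying (i). It is bounded, because $\bar V$ is stationary for $\tau\ge3$.

### Initial and final states

On each slab the solution can be chosen arbitrarily close to $\bar V$ in the weak topology. The cumulative masses $\int_{-L_-}^z\langle\rho_j\rangle\,dz'$ are uniformly Lipschitz in $(z,t)$, by the species equations. For them, weak closeness implies uniform closeness.

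It follows that $P(z,t)$, the potential energy, and
$$\int\rho\,|s-s_*(P)|=\sum_j\int\langle\rho_j\rangle\,|s_j-s_*(P)|\,dz$$
are as close as we wish to their values for $\bar V$, uniformly in time. The internal energy $\int c_vp$ and the total energy equal those of $\bar V$. So $K$ is close to (B4).

For $\tau\ge3$, the mass fractions give $\int\rho|s-s_*(P)|\to0$ as $\delta\to0$. This quantity also bounds $|Q-Q_*|$. Together with (B2) and (B4), this proves (iii).

Finally, restart the clock at a time in the first slab at which $V/\omega\in\mathcal K_J$ almost everywhere and the conserved densities agree with their weakly continuous representatives. Almost every time qualifies. At that time $|u|=O(\sqrt\kappa)$, and $p$ is uniformly close to $p_0$. Species $j$ occurs only at levels within $\delta$ of $\{s_0\in I_j\}$. Therefore $s-s_0$ tends uniformly to zero outside any fixed strip around the interface as $\delta\to0$. Inside the strip, $s$ lies in the range of $s_0$. Choosing $\kappa$, then $\delta$, then $\eta$ small enough proves (ii). ∎
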